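\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\tR}{\widetilde R}
\newcommand{\tH}{\widetilde H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}

\title{Every hypercube decomposition is strong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blundell--Buesing--Davies--Veli\v{c}kovi\'c--Williamson (\emph{Represent. Theory}, 2022) introduced \emph{hypercube decompositions} of Bruhat intervals in $S_n$ in order to compute Kazhdan--Lusztig polynomials. Barkley--Gaetz added an axiom, obtaining \emph{strong} hypercube decompositions, and left open whether the two notions differ. We prove that they coincide.

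We also prove the conjectured inequality $\tR\le\tH$ of Barkley--Gaetz for every hypercube decomposition obtained by fixing the entries in an arbitrary set of positions, and show that the gap between the two sides can be exponentially large. The inequality for general decompositions remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hypercube decompositions}
Let $\le$ be the Bruhat order on $S_n$, and write $x\to y$ for an upward edge of the Bruhat graph. A \emph{diamond} consists of two different paths of length two with the same endpoints. Fix an interval $[u,v]$ and a subinterval $I=[u,z]$ which is \emph{diamond-closed}: if three vertices of a diamond in $[u,v]$ belong to $I$, then so does the fourth. For $x\in I$, put
\[
 \cY_x=\{y\in[u,v]\setminus I\mid x\to y\},
\]
and let $\cA_x$ be the set of antichains of $\cY_x$.

Following \cite{BBDVW}, we call $I$ a \emph{hypercube decomposition} if, for each $x\in I$ and $Y\in\cA_x$, there is exactly one injection from the Boolean lattice $2^Y$ to $[u,v]$ which takes covers to edges, $\varnothing$ to $x$, and each $\{y\}$ to $y$. By uniqueness, these injections are restrictions of a single map $\theta_x:\cA_x\to[u,v]$.

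Blundell, Buesing, Davies, Veli\v{c}kovi\'c, and Williamson proved a recurrence for Kazhdan--Lusztig polynomials in terms of the \emph{standard} decomposition, which is cut out by a coset of the parabolic subgroup $S_{n-1}$. They conjectured that it holds for every hypercube decomposition. This would imply the Combinatorial Invariance Conjecture for $S_n$\footnote{A proof of the Combinatorial Invariance Conjecture has since been announced \cite{OpenAI}. We do not use it.}, and it has led to a sequence of works on these decompositions \cite{BG,BGlower,BM,EMnote,GW}.

The definition only constrains hypercubes whose bottom vertex lies in $I$. To compare hypercubes with paths in the Bruhat graph, one also needs to control diamonds that start higher up. For this purpose Barkley and Gaetz \cite[Defs.~3.4 and~3.6]{BG} call $I$ \emph{strong} if the following holds for all $x\in I$ and $Y\in\cA_x$.
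\begin{itemize}
\item[(S)] Let $y,y'\notin Y$ be distinct, with $Y\cup\{y\}$ and $Y\cup\{y'\}$ in $\cA_x$. If $w\in[u,v]$ receives edges from both $\theta_x(Y\cup\{y\})$ and $\theta_x(Y\cup\{y'\})$, then $Y\cup\{y,y'\}\in\cA_x$ and $w=\theta_x(Y\cup\{y,y'\})$.
\end{itemize}
They proved that the standard decomposition is strong, and noted that they knew of no hypercube decomposition which is not \cite[Rem.~3.7]{BG}. Strongness appears again as a hypothesis in \cite{BGlower}, where it is verified at the identity element of a lower interval. Our first main result settles the question.

\begin{theorem}\label{thm:main}
Every hypercube decomposition of a Bruhat interval in $S_n$ is strong.
\end{theorem}

Thus the results of \cite{BG} on strong decompositions apply to all of the decompositions of \cite{BBDVW}. The proof is not local to $x$: we turn a failure of (S) at $x$ into a contradiction at a larger element of $I$.

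A \emph{flip} of a path replaces two consecutive edges by the other side of their diamond. The resulting equivalence classes are the \emph{flipclasses} of Esposito and Marietti \cite{EMflip}.

\begin{corollary}\label{cor:normal}
Let $I$ be a hypercube decomposition of $[u,v]$. Every path in $[u,v]$ starting at $u$ can be transformed by flips into a path in $I$ followed by a path
\[
 x\to\theta_x(\{y_1\})\to\theta_x(\{y_1,y_2\})\to\cdots\to\theta_x(\{y_1,\dots,y_k\}).
\]
\end{corollary}

\subsection{The Barkley--Gaetz inequality}
Let $\tR_{u,t}(q)$ be the Kazhdan--Lusztig $\tR$-polynomial. For a hypercube decomposition $I$ of $[u,v]$ and $t\in[u,v]$, set
\[
 \tH_t=\sum_{x\in I}\ \sum_{\substack{Y\in\cA_x\\ \theta_x(Y)=t}}q^{|Y|}\,\tR_{u,x}.
\]
Inequalities between polynomials are always coefficientwise.

\begin{conjecture}[{\cite[Conj.~1.3]{BG}}]\label{conj:BG}
For every strong hypercube decomposition of $[u,v]$, we have $\tR_{u,v}\le\tH_v$.
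\end{conjecture}

Barkley and Gaetz checked this in $S_6$ and proved it for elementary intervals. They also proved it when some reflection order puts, at each $x\in I$, the edges that stay in $I$ before those that leave $I$ \cite[Thm.~3.10]{BG}. That hypothesis forces equality \cite[Rem.~3.9]{BG}, so it cannot account for the strict inequality found in \cite[Rem.~1.4]{BG}.

Call a position $i$ \emph{frozen} if $x(i)=u(i)$ for all $x\in I$. Let $\cF$ be the set of $t\in[u,v]$ which agree with $u$ in every frozen position. Our second main result shows that the edges leaving $\cF$ need no hypothesis at all.

\begin{theorem}\label{thm:frozen}
Let $I$ be a hypercube decomposition of $[u,v]$. Suppose there is a reflection order in which, for every $x\in I$, the labels of the edges from $x$ to $I$ precede the labels of the edges from $x$ to $\cF\setminus I$. Then $\tR_{u,t}\le\tH_t$ for all $t\in[u,v]$.
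\end{theorem}

For a set $K$ of positions, write $S_K\subseteq S_n$ for the group of permutations of $K$.

\begin{corollary}\label{cor:coset}
Conjecture~\ref{conj:BG} holds for every hypercube decomposition of the form $[u,v]\cap uS_K$.
\end{corollary}

The strict example of Barkley and Gaetz has this form. Proposition~\ref{prop:gap} places it in a family for which $\tH_v(1)/\tR_{u,v}(1)$ grows exponentially. We do not prove Conjecture~\ref{conj:BG} in general, nor the conjecture of \cite{BBDVW}.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation for edges and diamonds and defines the \emph{shadow} of an edge. Section~\ref{sec:triangles} describes what happens to a copy of $S_3$ when it is moved down a hypercube. Section~\ref{sec:strong} uses this to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:normal}. Section~\ref{sec:frozen} proves Theorem~\ref{thm:frozen} and Corollary~\ref{cor:coset}.

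\section{Preliminaries}\label{sec:prelim}

Standard facts about Bruhat order and $\tR$-polynomials can be found in \cite{BB}. The interval $[u,v]$ is fixed throughout.

\subsection{Points and boxes}
We identify $x\in S_n$ with the set of points $(a,x(a))$. A point $p=(p_1,p_2)$ has \emph{position} $p_1$, increasing to the east, and \emph{value} $p_2$, increasing to the north. Write $g<h$ if $h$ is northeast of $g$. The edges out of $x$ correspond to the pairs $g<h$ of points of $x$. The edge $gh$ ends at $x\cdot(g_1\ h_1)$, and its \emph{label} is the transposition $(g_1\ h_1)$.

For a \emph{cell} $(k,l)$ with $1\le k,l<n$, put $r_x(k,l)=|\{a\le k\mid x(a)>l\}|$. Then $x\le y$ if and only if $r_x\le r_y$ \cite[Thm.~2.1.5]{BB}. The edge $gh$ raises $r_x$ by one on its \emph{box} $[g_1,h_1)\times[g_2,h_2)$ and leaves it unchanged elsewhere. So the ends of two edges at $x$ are comparable exactly when their boxes are nested.

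For $x\le v$, a cell is \emph{tight at $x$} if $r_x=r_v$ there. A set of cells is \emph{free at $x$} if it has no tight cell; it is then free at every smaller permutation too. An edge at $x$ is \emph{available} if its end is at most $v$, that is, if its box is free at $x$.

When several permutations agree outside a set of positions, we denote them by their patterns in those positions. Differences of rank functions are determined by the patterns. In particular, Bruhat comparisons and identities $r_y=\max(r_{y'},r_{y''})$ can be checked on patterns.

Inversion and conjugation by the longest element are automorphisms of the Bruhat graph. We call them \emph{transposition} and \emph{rotation}, after their effect on points. They take hypercube decompositions to hypercube decompositions.

\subsection{Diamonds}
A \emph{triangle} at $x$ is a triple of points $g<p<h$ such that $gh$ is available. Its \emph{long side} is $gh$, and its \emph{short sides} are $gp$ and $ph$. Its \emph{hexagon} is the set of six permutations obtained by permuting the three entries. All six are at most $v$.

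A product of two distinct transpositions is a $3$-cycle or a double transposition. Hence every path of length two lies in exactly one diamond, and this diamond lies in a coset of $S_3$ or of $S_2\times S_2$. Any two of its labels that meet at a vertex generate that group. Inspecting these two groups gives the following.

\begin{lemma}\label{lem:diamonds}
Consider two available edges at $x$.
\begin{enumerate}
\item If they have no common point, they are the bottom of exactly one diamond.
\item If they have a common point and their other points are incomparable, they are the bottom of exactly one diamond, and its top is at most $v$.
\item If they are $gp$ and $ph$, they are the bottom of two diamonds. The top $312$ is at most $v$ if and only if
\[
 U(g,p,h)=[g_1,p_1)\times[p_2,h_2)
\]
is free at $x$. The top $231$ is at most $v$ if and only if
\[
 L(g,p,h)=[p_1,h_1)\times[g_2,p_2)
\]
is free at $x$. Both hold if and only if $g<p<h$ is a triangle.
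\item If they are the long side and a short side of a triangle, they are not the bottom of any diamond.
\end{enumerate}
\end{lemma}

Let $e$ be an edge $w^-\to w$ and let $\gamma$ be an edge at $w$. Write $\gamma^-$ for the first edge in the flip of the path $(e,\gamma)$. Suppose that $e=ad$, so that $w$ has the points $b=(a_1,d_2)$ and $c=(d_1,a_2)$ in place of $a$ and $d$. If $\gamma$ involves neither $b$ nor $c$, then $\gamma^-$ joins the same points as $\gamma$. Otherwise $\gamma^-$ is given by the following table, whose middle row locates the point $m$ relative to the rectangle with corners $a,b,c,d$.
\begin{equation}\label{eq:table}
\begin{array}{c|cc|cc|cc|cc}
\gamma & mb & mb & mc & mc & bm & bm & cm & cm\\
m & \mathrm{SW} & \mathrm W & \mathrm{SW} & \mathrm S & \mathrm{NE} & \mathrm N & \mathrm{NE} & \mathrm E\\
\gamma^- & ma & md & ma & md & dm & am & dm & am
\end{array}
\end{equation}

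\subsection{Shadows}
Take a path from $x$ to $w$, followed by an edge $\gamma$. Flip the last two edges, then the two before, and so on down to $x$. The second vertex of the resulting path is the \emph{shadow} of $\gamma$. We identify it with the corresponding edge at $x$. It lies below the end of $\gamma$. Adjoining to the labels of the path either the label of $\gamma$ or the label of its shadow produces the same group, as one sees a flip at a time. By induction, the shadows of the edges of a path generate the same group as its labels.

A \emph{cube} is a map $\varphi:2^Y\to S_n$ which takes covers to edges and is injective on singletons.

\begin{lemma}\label{lem:cube}
Let $\varphi$ be a cube, $Z\subset Y$, and $y\in Y\setminus Z$. The shadow of $\varphi(Z)\to\varphi(Z\cup\{y\})$, along the path given by any ordering of $Z$, is $\varphi(\{y\})$. Every square of $2^Y$ is mapped to a diamond.
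\end{lemma}
\begin{proof}
Induct on $|Z|$, and write $Z=Z'\cup\{y'\}$ with $y'$ last. The edges from $\varphi(Z')$ to $\varphi(Z)$ and to $\varphi(Z'\cup\{y\})$ have different shadows, so they are different. They are therefore the bottom of a diamond with top $\varphi(Z\cup\{y\})$, and the first flip reduces the claim to $Z'$.
\end{proof}

It follows that all labels of a cube lie in the group generated by the labels at its bottom vertex, and also in the group generated by the labels at its top vertex.

Now let $I$ be a hypercube decomposition. For $Y\in\cA_x$, a \emph{cube edge} at $(x,Y)$ is an edge $\theta_x(Y)\to\theta_x(Y\cup\{y\})$, and $y$ is its \emph{direction}. By Lemma~\ref{lem:cube}, the direction is the shadow. Two cube edges are \emph{compatible} if their directions are incomparable. Compatible edges are the bottom of a diamond in $[u,v]$. The next lemma is the argument of \cite[proof of Lem.~3.15]{BG}.

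\begin{lemma}\label{lem:ladder}
Let $Y\in\cA_x$, and suppose that \textup{(S)} holds at $x$ for antichains of size less than $|Y|$. Order $Y$ in any way. An available edge at $\theta_x(Y)$ whose shadow $y$ is not in $I$ is a cube edge with direction $y$.
\end{lemma}
\begin{proof}
Let $Y_l$ consist of the first $l$ elements of $Y$. The flips produce vertices $w_0'=y,w_1',w_2',\dots$ and diamonds with bottom $\theta_x(Y_{l-1})$, middle vertices $\theta_x(Y_l)\ne w_{l-1}'$, and top $w_l'$. If $y\notin Y_{l-1}$ and $w_{l-1}'=\theta_x(Y_{l-1}\cup\{y\})$, then $y\notin Y_l$, and (S) gives $w_l'=\theta_x(Y_l\cup\{y\})$.
\end{proof}

\section{Triangles in cubes}\label{sec:triangles}

\subsection{Moving down one edge}
Let $\Delta$ be a triangle $g<p<h$ at $w$, with sides $\alpha=gp$, $\beta=ph$, and $\delta=gh$. Let $e$ be an edge $w^-\to w$. We say that $e$ \emph{carries} a triangle $\Delta^-$ to $\Delta$ if $\alpha^-,\beta^-,\delta^-$ are the corresponding sides of $\Delta^-$, and the two triangles occupy either the same positions or the same values.

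The two points created by $e$ are incomparable, so at most one belongs to $\Delta$. If one does, we call the other its \emph{partner}.

\begin{lemma}\label{lem:split}
If $e$ does not carry a triangle to $\Delta$, then it has one of the following types.
\begin{center}
\begin{tabular}{cl}
\toprule
$G$ & $g$ has a partner to its southeast, with position between $p_1$ and $h_1$\\
$H$ & $h$ has a partner to its southeast, with value between $g_2$ and $p_2$\\
$P$ & $p$ has a partner west of $g$ and north of $h$\\
\midrule
$G^*$ & $g$ has a partner to its northwest, with value between $p_2$ and $h_2$\\
$H^*$ & $h$ has a partner to its northwest, with position between $g_1$ and $p_1$\\
$P^*$ & $p$ has a partner south of $g$ and east of $h$\\
\midrule
$Z$ & $e=ad$ with $g<a<d<h$, and $\alpha^-=ga$, $\beta^-=dh$, $\delta^-=gh$\\
\bottomrule
\end{tabular}
\end{center}
Transposition exchanges each starred type with its unstarred type.
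\end{lemma}
\begin{proof}
If $e$ creates no point of $\Delta$, it carries the same triple. Otherwise we use \eqref{eq:table}, listing the locations of the other two points of $\Delta$ in increasing order.

For $g=b$, the locations (N,N) and (NE,NE) give a carried triangle, and (N,NE) is type $G$. For $h=b$, the locations (SW,SW) and (W,W) give a carried triangle, and (SW,W) is type $H$. For $p=c$, the locations (SW,E) and (S,NE) give a carried triangle, (S,E) is type $P$, and (SW,NE) is type $Z$. The cases $g=c$, $h=c$, and $p=b$ are the transposes of these.
\end{proof}

In the six types other than $Z$ we say that $e$ \emph{splits} $\Delta$. Here are the patterns on the four positions involved, where each edge is represented by its end.
\begin{equation}\label{eq:patterns}
\begin{array}{c|cc|ccc|c}
 & w^- & w & \alpha^- & \beta^- & \delta^- & \delta\\ \hline
G & 1324 & 2314 & 3124 & 1423 & 1342 & 4312\\
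H & 1324 & 1342 & 3124 & 1423 & 2314 & 4312\\
P & 2143 & 4123 & 2413 & 3142 & 2341 & 4321
\end{array}
\end{equation}
Thus $e$ splits $\Delta$ exactly when $\delta^-$ and $\alpha^-$ fail to be the long side and a short side of a triangle. The same is true with $\beta$ in place of $\alpha$.

\begin{lemma}\label{lem:prism}
If $e$ carries $\Delta^-$ to $\Delta$, then there is an edge from each element of the hexagon of $\Delta^-$ to the element of the hexagon of $\Delta$ with the same pattern.
\end{lemma}
\begin{proof}
After transposing, assume that the triangles occupy the same positions. Write $w=\tau w^-$, where $\tau$ transposes two values. Left multiplication by $\tau$ matches the hexagons and preserves patterns. It gives an upward edge at the pattern $123$. It also does so at $213$, $132$, and $321$, by the diamonds defining $\alpha^-$, $\beta^-$, and $\delta^-$. At most one value of $\Delta^-$ is moved by $\tau$, and the orientation of the edge depends only on the position of that value. The four patterns above put it in each of the three positions.
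\end{proof}

\subsection{Moving down a cube}
For a cube $\varphi$ on $2^Y$ and $y\in Y$, write $e_y$ for the edge $\varphi(Y\setminus\{y\})\to\varphi(Y)$.

\begin{proposition}\label{prop:ring}
Let $\varphi$ be a cube with $|Y|=k\ge1$, bottom $x$, and top $w$. Let $g<p<h$ be a triangle at $w$ for which every $e_y$ has type $G$, $H$, or $P$. Let $T$ be the end of $gh$, and let $K$ consist of the $k+3$ positions of $g,p,h$ and their partners. Call an edge \emph{local} if it lies in $xS_K$ and its end is at most $T$. There is a partition $K=K'\sqcup K''$ with the following properties.
\begin{enumerate}
\item The labels of $\varphi$ and of $gh$ preserve $K'$, and the orbits of $x^{-1}T$ on $K$ are $K'$ and $K''$.
\item At most $k+1$ local edges at $x$ have a label preserving $K'$, and at most two do not.
\item The ends of the local edges at $x$ are pairwise incomparable.
\end{enumerate}
\end{proposition}
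\begin{proof}
Any two partners of the same point are comparable. Otherwise the three points would form a pattern $321$, and one of the two edges $e_y$ would start at $123$. These edges could not then be the top of a diamond.

Let $K_g$ consist of the positions of $g$ and its partners, and define $K_h$ and $K_p$ in the same way. The three patterns of $w$ on these sets have $k$ inversions in total. The cube lies in a coset of $S_{K_g}\times S_{K_h}\times S_{K_p}$, and each of its edges increases this total. Hence $x$ is increasing on each of the three sets.

Put $K'=K_g\cup K_h$, $K''=K_p$, $N=|K'|$, and $s=|K''|-1$, so that $k=N+s-2$. The types of the partners determine the patterns on $K$:
\begin{align*}
 T&=(N+2,\dots,N+s+1,\ N+1,\ N,\ 1,2,\dots,N-1),\\
 x&=\begin{cases}
 (1,\ N,\ 2,\dots,N-1,\ N+1)& s=0,\\
 (N,\ N+2,\dots,N+s,\ 1,\ N+s+1,\ 2,\dots,N-1,\ N+1)& s\ge1.
 \end{cases}
\end{align*}
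The positions $K'$ hold the increasing chain $1,2,\dots,N-1,N+1$ of $x$, and $K''$ holds the chain $N,N+2,\dots,N+s+1$. Passing to $T$ shifts each chain cyclically. This proves (1).

The only increasing pairs of $x$ that meet both chains are the pair in positions $s+1,s+2$ and the pair with values $N,N+1$. In a pattern below $T$, each value $l\le N-1$ has position at most $s+2+l$, and each position $l\le s$ has value at most $N+1+l$. So a local edge within a chain joins consecutive members of it. There are $(N-1)+s=k+1$ such pairs, which proves (2).

None of these $k+3$ pairs has a third point of the pattern inside its rectangle. For the two mixed pairs this is clear. For a consecutive pair, the third point would lie in the other chain and belong to both mixed pairs. That forces $s=0$ and $N=2$, so $k=0$. Thus no two of the boxes are nested, which proves (3).
\end{proof}

\section{Proof of strongness}\label{sec:strong}

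Let $I$ be a hypercube decomposition. We prove the following statements about the cube edges at $(x,Y)$, for all $x\in I$ and $Y\in\cA_x$.
\begin{itemize}
\item[(A)] No triangle has two cube edges as its short sides.
\item[(B)] Any two incompatible cube edges are the long side and a short side of a triangle $\Delta$. Every $e_y$ with $y\in Y$ carries a triangle to $\Delta$.
\item[(C)] In the situation of (B), let $f$ be the remaining side of $\Delta$. No cube edge compatible with both of the given edges is the long side of a triangle with short side $f$.
\end{itemize}
By Lemma~\ref{lem:diamonds}, (A) and (B) together imply (S) for $(x,Y)$. In (B), the carried triangle is the one determined by the same two directions at $(x,Y\setminus\{y\})$.

We first record a consequence of (A) and (B).

\begin{lemma}\label{lem:three}
Suppose that \textup{(A)} and \textup{(B)} hold at $x$ for all antichains. Suppose that, on four positions, either $\theta_x(Y)=2143$ and $4321\le v$, or $\theta_x(Y)=1324$ and $4312\le v$. Then at most two of the four covers of this pattern are ends of cube edges at $(x,Y)$.
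\end{lemma}
\begin{proof}
Suppose three are. By (B) they are pairwise compatible, so they span a cube on these four positions.

The covers of $2143$ are $4123$, $2341$, $2413$, and $3142$. The first two cannot both occur, since their diamond already ends at $4321$. So the last two occur, together with one of the first two, which we may take to be $4123$ by transposing. The cube then has edges from $4123$ to $4213$ and to $4132$. These are the short sides of a triangle whose long side ends at $4321$, contrary to (A).

The covers of $1324$ are $2314$, $1342$, $3124$, and $1423$. If the first two occur, then (A) shows that their diamond in the cube ends at $4312$ and that $4321\not\le v$. This leaves no room for the top of the cube. So the last two occur, together with $2314$ or $1342$. The cube then has edges from $2314$ to $3214$ and $2413$, or from $1342$ to $3142$ and $1432$. In both cases these are the short sides of a triangle whose long side ends at $4312$, contrary to (A).
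\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use downward induction on $x$ and, for fixed $x$, induction on $k=|Y|$. So we assume (A), (B), and (C) at all larger elements of $I$, and at $x$ for smaller antichains. Put $w=\theta_x(Y)$. Lemma~\ref{lem:ladder} applies to $(x,Y)$ and to every antichain at a larger element of $I$.

\smallskip
\emph{Step 1: \textup{(A)} and \textup{(B)} for $k=0$.}
Two short sides have disjoint boxes. If both left $I$, they would form an antichain spanning two different diamonds in $[u,v]$. This proves (A).

Incompatible edges at $x$ have nested boxes. If they share a point, (B) holds. Otherwise $x=1234$ on four positions, and their ends are $1324$ and $4231$. By (A), both $2134$ and $1243$ lie in $I$, so diamond-closure gives $2143\in I$. The four covers of this pattern lie between $1324$ and $4231$, so they form an antichain outside $I$. Its hypercube would consist of $16$ distinct patterns above $2143$. But there are only $14$.

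\smallskip
\emph{Step 2: \textup{(B)} for $k\ge1$.}
Let $\lambda,\sigma$ be incompatible cube edges at $(x,Y)$. Take any $e=e_y$, starting at $w^-$. By induction and rotation, we may assume that $\lambda^-=gh$ and $\sigma^-=ph$ for a triangle $g<p<h$ at $w^-$. The edge $e$ is compatible with both, and $e\ne gp$ by (A). We claim that $\lambda$ and $\sigma$ are the long side and a short side of a triangle. This is clear if $e$ avoids $g,p,h$. Otherwise let $m$ be the other point of $e$, and use \eqref{eq:table}.
\begin{itemize}
\item Let $e=hm$. One of $U(g,h,m)$ and $L(g,h,m)$ is free at $w^-$, and it contains the corresponding set for $p$. By (A), the diamonds of $e$ with $\lambda^-$ and with $\sigma^-$ have the same top pattern. So $\lambda$ and $\sigma$ join $g$ and $p$ to the same point.
\item Let $e=mh$. By Lemma~\ref{lem:diamonds}(4), $m$ is incomparable with $g$ and $p$, so it is northwest of both or southeast of both. Again $\lambda$ and $\sigma$ join $g$ and $p$ to the same point.
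\item Let $e=mg$. Then $\sigma=ph$, and $\lambda$ joins a point southwest of $p$ to $h$.
\item Let $e=gm$. Then $m$ is incomparable with $h$, and (C) excludes $m>p$. So $m$ is north of $h$ and west of $p$, or east of $h$ and south of $p$. Accordingly $\lambda$ joins $(m_1,g_2)$ or $(g_1,m_2)$ to $h$. This point is southwest of $p$, and $\sigma=ph$.
\item Let $e=pm$. Then $\lambda=gh$, and $\sigma$ joins a point northeast of $g$ to $h$.
\item Let $e=mp$. Then $\lambda=gh$, and (C) excludes $m<g$. If $m_1>g_1$, then $U(m,p,h)$ lies in the box of $\lambda^-$, so by (A) the edge $\sigma$ joins $(m_1,p_2)$ to $h$. If $m_2>g_2$, it likewise joins $(p_1,m_2)$ to $h$. This point is northeast of $g$.
\end{itemize}
This proves the claim. The edge $e$ does not split the new triangle, by the remark after \eqref{eq:patterns}. If it had type $Z$, then $e$ and $\sigma^-$ would violate (A) at $w^-$. So Lemma~\ref{lem:split} gives (B).

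\smallskip
\emph{Step 3: \textup{(A)} for $k\ge1$.}
Suppose that a triangle at $w$ has cube edges $\alpha,\beta$ as its short sides. Let $\delta$ be its long side, with end $T$. By (B), $\alpha$ and $\beta$ are compatible. Let $w'$ be the image under $\theta_x$ of $Y$ together with their two directions. On the triangle it has pattern $312$ or $231$, and after transposing we assume $312$.

Every $e_y$ splits the triangle, since carrying it or having type $Z$ would violate (A) at $Y\setminus\{y\}$. Consider the diamond on $\alpha^-$ and $\beta^-$ given by $\theta_x$. In the notation of \eqref{eq:patterns}, its top is $3412$ in type $P$. In types $G$ and $H$ it is $4123$, by (A) and because $4123\le4312\le v$. This top is adjacent to $w'$. In each of the three types, only the pattern $312$ for $w'$ allows this. By transposition, a starred type would force the pattern $231$. So every $e_y$ has type $G$, $H$, or $P$, and Proposition~\ref{prop:ring} applies.

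The members of $Y$ and the directions of $\alpha,\beta$ are $k+2$ local edges at $x$ which leave $I$. Hence at most one local edge at $x$ stays in $I$. Let $x_1$ be the shadow of $\delta$ along some ordering of $Y$. The edge $x\to x_1$ is local.

If $x_1\notin I$, then $\delta$ is a cube edge by Lemma~\ref{lem:ladder}. It is compatible with $\alpha$ by Proposition~\ref{prop:ring}(3). This contradicts Lemma~\ref{lem:diamonds}(4).

So $x_1\in I$. Every local edge $x_1\to x_2$ leaves $I$, since otherwise the flip of $x\to x_1\to x_2$ would give a second local edge from $x$ to $I$. Flipping $\delta$ down produces a path $x_1\to\cdots\to w_1\to T$. By \eqref{eq:patterns}, its last edge is the long side of a triangle at $w_1$ with positions in $K$. The edges of this path and the short sides of this triangle have local shadows at $x_1$. Repeated use of Lemma~\ref{lem:ladder} shows that $w_1=\theta_{x_1}(Y_1)$ for some $Y_1$, and that both short sides are cube edges at $(x_1,Y_1)$. This contradicts (A) at $x_1>x$.

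\smallskip
\emph{Step 4: \textup{(C)}.}
Let $\Delta$ be a triangle at $w$ with incompatible cube edges $\lambda$ (long) and $\sigma$ (short), and remaining side $f$. Suppose that a cube edge $\delta$, compatible with both, is the long side of a triangle $\Delta'$ with short side $f$. Write $g<p<h$ for $\Delta'$, write $T$ for the end of $\delta$, and write $w_1$ for the end of $f$. After rotating, the point $m$ of $\Delta$ that is not on $f$ lies northeast of $f$. There are two cases.

In \emph{Case 1} we have $f=gp$, $\lambda=gm$, and $\sigma=pm$. The points $m,h$ are incomparable by Lemma~\ref{lem:diamonds}(4). After transposing, $m$ is northwest of $h$. Thus $w=1243$ and $w_1=2143$. The diamonds of $\delta$ with $\lambda$ and with $\sigma$ end at $4231$ and $3421$. Taking the maximum of their rank functions gives $4321\le v$.

In \emph{Case 2} we have $f=ph$, $\lambda=pm$, and $\sigma=hm$. Thus $w=1234$ and $w_1=1324$. As $\delta$ and $\sigma$ are compatible, we may assume after transposing that $U=U(g,h,m)$ is free at $w$, so that $4213\le v$. The diamond of $\delta$ and $\lambda$ ends at $3412$. Taking the maximum of rank functions gives $4312\le v$.

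In both cases, two of the four covers of the pattern $w_1$ lie in the hexagon of $\Delta$ and two lie in the hexagon of $\Delta'$. We will contradict Lemma~\ref{lem:three}.

For $Z\subseteq Y$, the directions of $\lambda$ and $\sigma$ determine a triangle at $\theta_x(Z)$, by (B). Let $\varphi(Z)$ be the end of its remaining side, and put $x_1=\varphi(\varnothing)$. Then $x_1\in I$ by (A), and $\varphi(Y)=w_1$. By Lemma~\ref{lem:prism}, $\varphi$ takes covers to edges. The flip of $x\to x_1\to\varphi(\{y\})$ passes through $y$. So the elements $\varphi(\{y\})$ are distinct and lie outside $I$. Lemmas~\ref{lem:cube} and~\ref{lem:ladder} now give $w_1=\theta_{x_1}(Y_1)$, where $Y_1=\{\varphi(\{y\})\mid y\in Y\}$.

By Lemma~\ref{lem:prism} again, the two edges at $w_1$ in the hexagon of $\Delta$ have as shadows the corresponding edges at $x_1$. Their ends lie above the direction of $\sigma$, hence outside $I$. So both are cube edges at $(x_1,Y_1)$. Let $\eta_1,\eta_2$ be the two edges at $w_1$ in the hexagon of $\Delta'$. It remains to show that one of them has its shadow at $x_1$ outside $I$.

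Let $k=0$. If $\eta_1$ ended in $I$, then both short sides of $\Delta'$ would end in $I$. Diamond-closure would put the whole hexagon in $I$. This is impossible, since $T\notin I$.

Let $k\ge1$. Every $e_y$ carries a triangle to $\Delta$. It splits $\Delta'$, since otherwise (C) would fail at $Y\setminus\{y\}$. We show that its type for $\Delta'$ is not starred. Write $o$ for the partner and $w^-$ for the start of $e_y$.

In Case 1, an edge of type $G^*$ or $P^*$ for $\Delta'$ would have the same type for $\Delta$. In type $H^*$, the edge $\delta^-$ joins $g$ to $(o_1,h_2)$, which is southwest of $m$. Then the compatible edges $\delta^-$ and $\lambda^-=gm$ contradict Lemma~\ref{lem:diamonds}(4).

In Case 2, the set $U$ and the boxes of $\delta$, $\lambda$, and $e_y$ are free at $w^-$. Each starred type then violates (A) at $w^-$.
\begin{itemize}
\item In type $G^*$, the cube edges $\delta^-$ and $\sigma^-$ are the short sides of $(g_1,o_2)<h<m$. The box of the long side is covered by $U$ and the boxes of $\delta$ and $\lambda$.
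\item In type $H^*$ we have $o_2<m_2$, as $e_y$ does not split $\Delta$. The cube edges $\delta^-$ and $e_y$ are the short sides of $g<(o_1,h_2)<(h_1,o_2)$. The box of the long side is covered by $U$ and the box of $\delta$.
\item In type $P^*$ we have $o_1>m_1$, as $e_y$ does not split $\Delta$. The cube edges $\delta^-$ and $\sigma^-$ are the short sides of $g<h<m$. The box of $gm$ is covered by $U$ and the boxes of $\delta$, $\lambda$, and $e_y$.
\end{itemize}

So Proposition~\ref{prop:ring} applies to $\Delta'$. The members of $Y$ and the direction of $\delta$ account for all $k+1$ local edges at $x$ whose labels preserve $K'$. Hence the label of the local edge $x\to x_1$ joins $K'$ to $K''$, and at most one other local edge at $x$ stays in $I$. In particular, $x_1^{-1}T$ is a single cycle on $K$.

Follow $\varphi$ from $x_1$ to $w_1$, then take $\eta_1$, and then go to $T$. The $k+2$ labels of this path generate a transitive group on the $k+3$ elements of $K$. So do the labels of its shadows, which are therefore distinct. The last two are the shadows of $\eta_1$ and $\eta_2$.

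Suppose both of these lie in $I$. Flipping each of them with $x\to x_1$ gives a local edge from $x$ to $I$ other than $x\to x_1$, and there is at most one such edge. So two local edges at $x$ are the bottom of two diamonds with tops at most $T$. By Lemma~\ref{lem:diamonds}(3), applied with $T$ in place of $v$, they are the short sides of a triangle whose long side is local. This contradicts Proposition~\ref{prop:ring}(3).

Thus one of $\eta_1,\eta_2$ is a third cube edge at $(x_1,Y_1)$, contradicting Lemma~\ref{lem:three} at $x_1>x$. This proves (C) and completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
In the given flipclass, choose a path whose initial segment in $I$ is as long as possible. Let $x$ be the end of that segment. No later edge has its shadow at $x$ in $I$, because flipping that edge down would lengthen the segment. Now apply Theorem~\ref{thm:main} and Lemma~\ref{lem:ladder} to the later edges in turn.
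\end{proof}

\section{Frozen positions}\label{sec:frozen}

A \emph{reflection order} is a total order on transpositions in which $(a\ c)$ lies between $(a\ b)$ and $(b\ c)$ whenever $a<b<c$. We use two facts about any such order. First, $\tR_{u,t}$ counts the paths from $u$ to $t$ with increasing labels, where a path with $k$ edges has weight $q^k$ \cite{Dyer}. Second, in a diamond, the side with the smaller first label is increasing and the other side is decreasing \cite[Lem.~3.2]{BG}. Transposition exchanges our labels with the left labels used in these references, so either convention may be used in Theorem~\ref{thm:frozen}.

\subsection{The edges at a frozen position}
Let $i$ be frozen and put $j=u(i)$. Fix $x\in I$ and $Y_0\in\cA_x$ such that no edge from $x$ to $Y_0$ moves position $i$. Put $w=\theta_x(Y_0)$, so that $w(i)=j$. An edge at $w$ moves $i$ if and only if its shadow does, and such a shadow lies outside $I$. By Lemma~\ref{lem:ladder}, every available edge at $w$ which moves $i$ is a cube edge.

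Write $\tau_b$ for the transposition of $b$ and $i$. Let $A$ be the set of $a<i$ for which $w\to w\tau_a$ is an available edge, and let $C$ be the analogous set of $c>i$. For a pairwise compatible set $Z\subseteq A\cup C$, let $w_Z$ be the image under $\theta_x$ of $Y_0$ together with the directions of $Z$. Every antichain in $\cA_x$ arises from a unique pair $(Y_0,Z)$. For $a<i<c$, put
\[
 U(a,c)=[a,i)\times[j,w(c)),\qquad L(a,c)=[i,c)\times[w(a),j).
\]
In this subsection, free means free at $w$. Lemma~\ref{lem:diamonds} and (S) give the following description of compatibility. Two elements of $A$, or two elements of $C$, are compatible exactly when their points are incomparable. Elements $a\in A$ and $c\in C$ are compatible exactly when one of $U(a,c)$ and $L(a,c)$ is free, and the other is then not free.

On a compatible set $Z$, define a relation $\lhd$ by
\begin{align*}
 a\lhd a'&\iff a<a', & a\lhd c&\iff L(a,c)\text{ is free},\\
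 c\lhd c'&\iff w(c)<w(c'), & c\lhd a&\iff U(a,c)\text{ is free},
\end{align*}
for $a,a'\in A$ and $c,c'\in C$. One may compare the edge labellings that Klein uses to study Boolean intervals \cite{Klein}.

\begin{lemma}\label{lem:star}
The relation $\lhd$ is a total order. If $Z=\{b_1\lhd\cdots\lhd b_k\}$, then $w_Z=w\tau_{b_1}\cdots\tau_{b_k}$. In particular, $w_Z(i)=w(b_k)\ne j$ when $k\ge1$.
\end{lemma}
\begin{proof}
The set $U(a,c)$ grows as $a$ decreases and as $w(c)$ increases. So $a\lhd a'\lhd c$ implies $a\lhd c$, and $a\lhd c\lhd c'$ implies $a\lhd c'$. Thus $\lhd$ has no $3$-cycle and is a total order.

For the formula, induct on $k$, the cases $k\le1$ being clear. Put $b=b_{k-1}$, $b'=b_k$, and $w'=w_{Z\setminus\{b,b'\}}$. Then $w_Z$ is the top of a diamond on the edges from $w'$ to $w'\tau_b$ and to $w'\tau_{b'}$. If $b,b'$ both lie in $A$ or both lie in $C$, the only such top is $w'\tau_b\tau_{b'}$. Otherwise we must exclude $w'\tau_{b'}\tau_b$. The box of the edge $w'\tau_{b'}\to w'\tau_{b'}\tau_b$ contains $U(b,b')$ if $b\in A$, and contains $L(b',b)$ if $b\in C$. As $b\lhd b'$, this set is not free.
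\end{proof}

A \emph{run} from $s$ is a path starting at $s$ with labels $\tau_{a_1},\dots,\tau_{a_m}$, where
\[
 m\ge1,\qquad a_1<\cdots<a_m<i,\qquad s(a_1)<j\le s(i).
\]
Since its edges go upward, $s(a_1)>\cdots>s(a_m)$.

\begin{proposition}\label{prop:run}
Suppose that a run from $s=w_Z$ ends at $t\le v$. Then $Z'=Z\sqcup\{a_1,\dots,a_m\}$ is a compatible set and $w_{Z'}=t$. Moreover, $\{a_1,\dots,a_m\}$ is the longest final segment of $(Z',\lhd)$ contained in $A$.
\end{proposition}
\begin{proof}
The boxes of the edges of the run are free. Suppose first that $Z\ne\varnothing$. Since $s(i)\ge j$, the last element of $Z$ is some $c_*\in C$, and $s(i)=w(c_*)$. The first box of the run contains $U(a_1,c_*)$. Each $a\in Z\cap A$ has $a\lhd c_*$, so $U(a,c_*)$ is not free. Hence $a<a_1$.

Whether or not $Z$ is empty, it follows that $a_l\notin Z$ and $s(a_l)=w(a_l)$ for all $l$. The box $[a_l,i)\times[w(a_l),j)$ is covered by the first $l$ boxes of the run. So the $a_l$ lie in $A$, and they are pairwise compatible.

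For $c\in Z\cap C$ we have $U(a_l,c)\subseteq U(a_1,c_*)$. So $c$ and $a_l$ are compatible, and $c\lhd a_l$. For $a\in Z\cap A$, the set $L(a,c_*)$ is free and $L(a_l,c_*)$ is not. This forces $w(a)>w(a_l)$, so $a$ and $a_l$ are compatible, and $a\lhd a_l$. Thus $Z'$ is compatible and is ordered as $Z$ followed by $a_1,\dots,a_m$. Lemma~\ref{lem:star} completes the proof.
\end{proof}

\subsection{The inequality}

\begin{proof}[Proof of Theorem~\ref{thm:frozen}]
We use upward induction on $t$.

Suppose first that $t\notin\cF$, so that $t(i)\ne j=u(i)$ for some frozen $i$. This case does not use the given reflection order. After rotating, we may assume that $t(i)<j$.

Let $\nu_i=1$, and choose the other $\nu_k$ small and generic. Ordering the transpositions $(a\ b)$ by the slopes $(\nu_b-\nu_a)/(b-a)$ gives a reflection order which ends with $\tau_1,\tau_2,\dots,\tau_{i-1}$. No other label lowers the entry in position $i$. So an increasing path from $u$ to $t$, cut at its last vertex $s$ with $s(i)\ge j$, consists of an increasing path to $s$ and a run. Therefore
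\[
 \tR_{u,t}\le\sum q^m\,\tR_{u,s}\le\sum q^m\,\tH_s,
\]
where both sums range over the runs from elements $s\ge u$ to $t$, and $m$ is the length of the run.

A term of the last sum is indexed by an element $x\in I$, an antichain $Y\in\cA_x$, and a run from $\theta_x(Y)$ to $t$. Its weight is $q^{|Y|+m}\tR_{u,x}$. Proposition~\ref{prop:run} gives an antichain $Y'\in\cA_x$ of size $|Y|+m$ with $\theta_x(Y')=t$, from which $Y$ and the run can be recovered. Hence the sum is at most $\tH_t$.

Now suppose that $t\in\cF$. No path from $u$ to $t$ moves a frozen position. Indeed, flips preserve the set of positions moved, so we may take the path in the form given by Corollary~\ref{cor:normal}. If it moved a frozen position $i$, then Lemma~\ref{lem:star} would give $t(i)\ne u(i)$.

We finish as in \cite[Thm.~3.10(i)]{BG}, using the given reflection order. Take an increasing path from $u$ to $t$, and let $x$ be its last vertex in $I$. If the path continues, its next edge ends in $\cF\setminus I$. When a later edge is flipped down past an edge of the path, the result has a larger label than the edge it passed. So all later shadows at $x$ have larger labels than this first edge. By hypothesis they lie outside $I$.

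By Lemma~\ref{lem:ladder}, the rest of the path comes from an ordering of some $Y\in\cA_x$ with $\theta_x(Y)=t$. The same comparison of labels shows that each step takes the remaining direction with the smallest label. Thus the path is determined by $Y$ and its initial segment ending at $x$. This gives $\tR_{u,t}\le\tH_t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coset}]
All positions outside $K$ are frozen. So $\cF=I$, and the hypothesis of Theorem~\ref{thm:frozen} is vacuous.
\end{proof}

\subsection{The size of the gap}
Define polynomials by $F_1=1$, $F_2=q$, and $F_{k+1}=qF_k+F_{k-1}$. The case $m=2$ of the following proposition is the example in \cite[Rem.~1.4]{BG}.

\begin{proposition}\label{prop:gap}
Let $m\ge1$ and $n=2m+2$, write $s_k=(k\ k{+}1)$, and put
\[
 u=s_2s_4\cdots s_{2m},\qquad z=(n,1,2,\dots,n-1),\qquad v=(n,n-1,1,2,\dots,n-2).
\]
Then $I=[u,z]$ is a hypercube decomposition of the form $[u,v]\cap uS_K$, and
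\[
 \tR_{u,v}=q^{2m}F_{m+2},\qquad
 \tH_v=q^{2m}\sum_{d\equiv m+1\ (\mathrm{mod}\ 2)}\binom{m+1}{d}q^d.
\]
In particular, $\tH_v(1)=2^m$, while $\tR_{u,v}(1)$ is the $(m+2)$nd Fibonacci number.
\end{proposition}
\begin{proof}
We have $t\le v$ exactly when $t(k)\ge k-2$ for all $k$, and $t\le z$ exactly when $t(k)\ge k-1$ for all $k$. The elements of $I$ are the subwords of $z=s_{n-1}\cdots s_1$ that contain all the even letters. They satisfy $x(2k+1)=2k$ for $1\le k\le m$. Conversely, these equalities and $x\le v$ imply $x\le z$. So $I$ is cut out by a coset of some $S_K$, and is diamond-closed.

For $x\in I$ and $1\le l\le2m$, let $\pi_l$ transpose the positions $x^{-1}(l)\le l+1$ and $l+2$. The elements of $\cY_x$ are the $x\pi_l$, and all of them cover $x$. Define $\theta_x$ by multiplying $x$ by the chosen $\pi_l$ in decreasing order of $l$. The factors with index greater than $l$ move no value that is at most $l$. Those with index less than $l$ move only positions that are at most $l+1$. So inserting $\pi_l$ moves the value $l$ eastward into position $l+2$, in exchange for a larger value. Hence $\theta_x$ is injective, lands in $[u,v]$, and takes covers to edges.

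If two such edges are $gp$ and $ph$, then the top $231$ moves the value $g_2$ beyond position $p_1=g_2+2$. So it is not below $v$. By Lemma~\ref{lem:diamonds}, every diamond of $\theta_x$ is determined by its bottom edges. This gives the required uniqueness, and $I$ is a hypercube decomposition.

If $\theta_x(Y)=v$, then $Y=\cY_x$. The element $\theta_x(\cY_x)$ is $v$ or $vs_1$. Since $v$ has odd length, it is $v$ exactly when $x$ has odd length. If $x$ uses $d$ of the $m+1$ odd letters, then its length is $m+d$ and $\tR_{u,x}=q^d$. This gives $\tH_v$.

Finally, put $\rho_m=\tR_{u,v}$ and $\rho_m'=\tR_{us_1,v}$, with $\rho_0=q$ and $\rho_0'=1$. For $ys<y$, the polynomial $\tR_{x,y}$ equals $\tR_{xs,ys}$ if $xs<x$, and equals $\tR_{xs,ys}+q\tR_{x,ys}$ otherwise. Apply this with $s=s_2,s_1,s_3,s_2$ in turn. The upper permutation then begins with $1,2$, so only the terms whose lower permutation begins with $1,2$ survive. We obtain
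\[
 \rho_m=q^2(q\rho_{m-1}+\rho_{m-1}'),\qquad \rho_m'=q^2\rho_{m-1},
\]
and therefore $\rho_m=q^{2m}F_{m+2}$.
\end{proof}

\begin{thebibliography}{BBD{\textsuperscript{+}}22}

\bibitem[BG23]{BG} G.~T. Barkley and C.~Gaetz, \emph{Combinatorial invariance for Kazhdan--Lusztig $R$-polynomials of elementary intervals}, arXiv:2303.15577.

\bibitem[BG24]{BGlower} G.~T. Barkley and C.~Gaetz, \emph{The BBDVW Conjecture for Kazhdan--Lusztig polynomials of lower intervals}, arXiv:2412.10256.

\bibitem[BB05]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics, vol.~231, Springer, 2005.

\bibitem[BBD{\textsuperscript{+}}22]{BBDVW} C.~Blundell, L.~Buesing, A.~Davies, P.~Veli\v{c}kovi\'c, and G.~Williamson, \emph{Towards combinatorial invariance for Kazhdan--Lusztig polynomials}, Represent. Theory \textbf{26} (2022), 1145--1191.

\bibitem[BM25]{BM} F.~Brenti and M.~Marietti, \emph{Kazhdan--Lusztig $R$-polynomials, combinatorial invariance, and hypercube decompositions}, Math. Z. (2025).

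\bibitem[Dye93]{Dyer} M.~J. Dyer, \emph{Hecke algebras and shellings of Bruhat intervals}, Compositio Math. \textbf{89} (1993), 91--115.

\bibitem[EM24]{EMnote} F.~Esposito and M.~Marietti, \emph{A note on combinatorial invariance of Kazhdan--Lusztig polynomials}, with an appendix by G.~T. Barkley and C.~Gaetz, arXiv:2404.12834.

\bibitem[EM25]{EMflip} F.~Esposito and M.~Marietti, \emph{Flipclasses and combinatorial invariance for Kazhdan--Lusztig polynomials}, Selecta Math. (2025).

\bibitem[GW23]{GW} M.~Gurevich and C.~Wang, \emph{Parabolic recursions for Kazhdan--Lusztig polynomials and the hypercube decomposition}, arXiv:2303.09251.

\bibitem[Kle26]{Klein} F.~Klein, \emph{The dyadic Bruhat hypercubes are optimal}, arXiv:2612.04841.

\bibitem[Ope26]{OpenAI} OpenAI, \emph{Combinatorial invariance of Kazhdan--Lusztig polynomials}, preprint, 2026, \texttt{github.com/openai/math}.

\end{thebibliography}
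\end{document}
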